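\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\LC{\mathrm{LC}_n}
\def\VO{\widetilde{V}_{\omega}}
\def\Cure{\widetilde{C}_{\omega}^e}
\def\Curs{\widetilde{C}_{\omega}^s}
\def\ball{B_2^n}
\def\sphere{S^{n-1}}
\def\HH{\mathcal{H}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\epi}{epi}

\begin{document}

\title{Short proofs of the variational formula and the existence theorem for dual Orlicz curvature measures of log-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The formula of Fang, Ye, Zhang and Zhao for the first variation of the Orlicz moment of a log-concave function is derived from polar coordinates and dominated convergence. Their existence theorem for the functional dual Orlicz Minkowski problem is derived from the Arzel\`a--Ascoli theorem and Fatou's lemma. Both results are obtained under weaker hypotheses.
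\end{abstract}

\section{Introduction}

Denote by $\LC$ the class of upper semi-continuous log-concave functions $f=e^{-\phi}$ on $\R^n$ with $0<\int f<\infty$, and write $K_f=\overline{\{f>0\}}$. Convex bodies enter this class through their indicator functions, and Minkowski addition extends to the Asplund sum
\[
(f\oplus t\cdot g)(x)=\sup_{y\in\R^n}f(x-ty)\,g(y)^t,\qquad t>0.
\]
The derivative of $\int f$ along this sum is described by a measure on $\R^n$ together with a measure on $\sphere$. This was discovered by Colesanti--Fragal\`a \cite{CF13} and proved in general by Rotem \cite{Rot20,Rot22}; see also Cordero-Erausquin--Klartag \cite{CK15}. In the dual Brunn--Minkowski theory, volume is replaced by weighted volumes, which were differentiated by Huang--Lutwak--Yang--Zhang \cite{HLYZ} and Gardner--Hug--Weil--Xing--Ye \cite{GHWXY}. The functional versions are due to Huang--Liu--Xi--Zhao \cite{HLXZ} for the weights $|x|^{q-n}$, $q>0$, and to Fang--Ye--Zhang--Zhao \cite{FYZZ} for general weights.

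This note gives short, self-contained proofs of the two main theorems of \cite{FYZZ}.

By a \emph{weight} we mean a continuous function $\omega:\R^n\setminus\{o\}\to(0,\infty)$ that is integrable near the origin $o$ and satisfies
\begin{equation}\label{growth}
\limsup_{|x|\to\infty}\frac{\ln\omega(x)}{|x|}\le 0.
\end{equation}
All members of the class $\mathscr G$ of \cite{FYZZ} are weights. The further requirement in $\mathscr G$, that $|x|^n\omega(x)$ be bounded near $o$, will not be needed. The \emph{$\omega$-Orlicz moment} of $f$ is
\[
\VO(f)=\int_{\R^n}f(x)\omega(x)\,dx.
\]
The \emph{Euclidean dual Orlicz curvature measure} $\Cure(f,\cdot)$ is the image of $f\omega\,dx$ under $\nabla\phi$. The \emph{spherical} one, $\Curs(f,\cdot)$, is the image of $f\omega\,d\HH^{n-1}|_{\partial K_f}$ under the Gauss map $\nu_{K_f}$. Below, $\psi^*$ is the Legendre transform of $\psi$ and $h_K$ is the support function of $K$.

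\begin{theorem}\label{thm-var}
Let $\omega$ be a weight and let $f=e^{-\phi}\in\LC$ satisfy $o\notin\partial K_f$. If $g=e^{-\psi}\not\equiv0$ is upper semi-continuous, log-concave and compactly supported, then
\begin{equation}\label{main}
\lim_{t\to0^+}\frac{\VO(f\oplus t\cdot g)-\VO(f)}{t}
=\int_{\R^n}\psi^*\,d\Cure(f,\cdot)+\int_{\sphere}h_{K_g}\,d\Curs(f,\cdot),
\end{equation}
and both integrals converge absolutely.
\end{theorem}

In \cite[Theorem 1.1]{FYZZ} it is assumed that $\omega\in\mathscr G$, that $g(o)>0$, that $f(o)=\max f$, and that $|f(x)-f(o)|\le C|x|^{1+\alpha}$ near $o$ for some $\alpha\in(0,1)$. Such an $f$ is positive near $o$, so Theorem \ref{thm-var} contains that result. It also shows that $o\in\inter K_f$ suffices, as asked in \cite{FYZZ}. For the weights $|x|^{q-n}$, the condition at the origin was first removed by Ulivelli \cite{Uli}; see also B\"or\"oczky--Hu--Liu \cite{BHL}.

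We know of three earlier routes to formulas of this type for non-smooth functions. The one in \cite{Rot22,HLXZ,FYZZ,BHL} starts with $g$ an indicator function. It applies a variational formula for convex bodies to each level set of $f$, sums the results by a coarea formula for functions of bounded variation, and then passes to general $g$. Ulivelli \cite{Uli} regards $\VO(f)$ as a weighted volume of the epigraph of $\phi$. He develops Wulff shapes for functions with compact domain, applies a weighted Aleksandrov lemma for compact bodies, and approximates. Fang--Ye--Zhang \cite{FYZ} and Li--Ye \cite{LY}, who treat other functionals, first compute the variation for $g=f$ and then handle those $g$ with $\psi^*\le\alpha\phi^*+\beta$.

Our proof takes the epigraph from \cite{Uli}, the comparison with dilates of $f$ from \cite{FYZ}, and differentiation along rays from \cite{HLYZ}. The simplification comes from using polar coordinates \emph{on the unbounded epigraph itself}. In these coordinates the perturbation moves the boundary by at most $ct$, uniformly out to infinity. One application of dominated convergence then gives both terms of \eqref{main}, and their finiteness, for every $g$ at once. No level sets, coarea formula or approximation are used, and no variational formula for convex bodies is assumed.

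The second main result of \cite{FYZZ} concerns the following question.

\medskip
\noindent\textbf{The functional dual Orlicz Minkowski problem.} \emph{Which finite Borel measures on $\R^n$ are of the form $\Cure(f,\cdot)$ with $f\in\LC$?}

\begin{theorem}\label{thm-mink}
Let $\omega$ be a weight, let $D\subset\R^n$ be a convex body, and let $\mu$ be a nonzero finite Borel measure on $\R^n$ with finite first moment. Then $\mu=\Cure(f,\cdot)$ for some $f\in\LC$ with $K_f\subset D$. If $\omega$ and $\mu$ are even and $D=-D$, then $f$ can be taken even.
\end{theorem}

This contains \cite[Theorem 1.2]{FYZZ}, which also assumes that $\omega$ and $\mu$ are even, that $\mu$ is not concentrated on a proper subspace, and that a growth condition linking $\omega$ to $\mu$ holds. We follow the variational scheme of \cite{BB13,CK15}, as \cite{FYZZ} does. The observation that shortens it is that neither the problem nor \cite[Theorem 1.2]{FYZZ} places any condition on $\Curs(f,\cdot)$. One may therefore confine $f$ to $D$, which makes compactness immediate. We do not address the finer problem in which the spherical measure is prescribed too; for that, see \cite{CK15,FR,BHL}.

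\section{Preliminaries}

This section lists the standard facts that we use. General references are \cite{Roc70,Sch14} for convexity and \cite[\S3.2]{Fed} for the area formula.

We write $\ball$ for the closed unit ball and $\HH^k$ for $k$-dimensional Hausdorff measure. A convex body is a compact convex set with nonempty interior. For a nonempty set $K$ and a function $u$,
\[
h_K(v)=\sup_{x\in K}\langle x,v\rangle,\qquad u^*(x)=\sup_{y\in\R^n}\{\langle x,y\rangle-u(y)\},
\]
and $\epi u=\{(x,z)\in\R^n\times\R:z\ge u(x)\}$.

A convex function is locally Lipschitz, and differentiable almost everywhere, in the interior of the set where it is finite. If $f=e^{-\phi}\in\LC$, then for $\phi$ this interior is $\inter K_f\ne\emptyset$. Moreover, there are $a,b>0$ such that
\begin{equation}\label{coercive}
\phi(x)\ge a|x|-b\qquad\text{for all }x\in\R^n;
\end{equation}
see, for example, \cite[Lemma 2.5]{CF13}.

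Let $E\subsetneq\R^{n+1}$ be a closed convex set, possibly unbounded, with the origin in its interior. Its boundary is locally a Lipschitz graph. At $\HH^n$-almost every $Y\in\partial E$ there is a unique outer unit normal $\nu=\nu(Y)$, and $\langle Y,\nu\rangle=h_E(\nu)>0$. At such a point,
\begin{equation}\label{tangent}
\langle V,\nu\rangle<0\quad\Longrightarrow\quad Y+tV\in E\ \text{ for all small }t>0.
\end{equation}
Indeed, if the ray from $Y$ in direction $V$ missed $\inter E$, a hyperplane separating the two would give an outer unit normal $\nu'$ at $Y$ with $\langle V,\nu'\rangle\ge0$, contradicting uniqueness.

For $0<r_1<r_2$, the map $(r,Y)\mapsto rY$ is a bijection from $(r_1,r_2]\times\partial E$ onto $r_2E\setminus r_1E$, with Jacobian $r^n\langle Y,\nu\rangle$. Put $d\sigma=\langle Y,\nu\rangle\,d\HH^n$ on $\partial E$. The area formula gives integration in polar coordinates: for nonnegative or integrable $F$,
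\begin{equation}\label{polar}
\int_{r_2E\setminus r_1E}F(X)\,dX=\int_{\partial E}\int_{r_1}^{r_2}F(rY)\,r^n\,dr\,d\sigma(Y).
\end{equation}

\section{The weighted volume of unbounded convex sets}

The following lemma carries the proof of Theorem \ref{thm-var}. For compact sets it is a known weighted form of the first variation of volume; compare \cite{HLYZ,GHWXY}.

\begin{lemma}\label{lem-sets}
Let $E\subsetneq\R^{n+1}$ and $G\subset\R^{n+1}$ be closed convex sets, with the origin in $\inter E$. Suppose that there are $c>0$ and $P\in G$ with $G\cup\{-P\}\subset cE$. Let $W$ be continuous on $\R^{n+1}$, with $|W(X)|\le Ce^{-\varepsilon|X|}$ on $2E$ for some $C,\varepsilon>0$. Then
\[
\lim_{t\to0^+}\frac1t\left(\int_{E+tG}W\,dX-\int_EW\,dX\right)=\int_{\partial E}h_G(\nu)\,W\,d\HH^n,
\]
and the last integral converges absolutely.
\end{lemma}

\begin{proof}
Let $0<t<\frac1{2c}$. By convexity, $(1-ct)E-tP\subset E$ and $E+ctE=(1+ct)E$. Hence
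\[
(1-ct)E\subset E+tG\subset(1+ct)E.
\]
So $E+tG$ and $E$ differ only within $(1+ct)E\setminus(1-ct)E$. By \eqref{polar} with $r=1+ts$, the difference quotient equals
\begin{equation}\label{quotient}
\int_{\partial E}\int_{-c}^{c}\Big[\mathbf 1_{E+tG}\big((1+ts)Y\big)-\mathbf 1_{\{s\le0\}}\Big]\,W\big((1+ts)Y\big)\,(1+ts)^n\,ds\,d\sigma(Y).
\end{equation}
As $\frac12\le1+ts\le2$, the integrand is at most $2^nCe^{-\varepsilon|Y|/2}$ in absolute value. This bound is integrable, since \eqref{polar} with $r_1=\frac12$ and $r_2=1$ gives
\[
2^{-n-1}\int_{\partial E}e^{-\varepsilon|Y|/2}\,d\sigma(Y)\le\int_{\R^{n+1}}e^{-\varepsilon|X|/2}\,dX<\infty.
\]

Fix $Y\in\partial E$ with a unique normal $\nu$, and set $s_0=h_G(\nu)/\langle Y,\nu\rangle$. From $G\cup\{-P\}\subset cE$ we get $|s_0|\le c$.
\begin{itemize}
\item If $s>s_0$, then $\langle(1+ts)Y,\nu\rangle>h_E(\nu)+th_G(\nu)$, so $(1+ts)Y\notin E+tG$.
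\item If $s<s_0$, then $\langle sY-Q,\nu\rangle<0$ for some $Q\in G$. For small $t$, \eqref{tangent} gives $Y+t(sY-Q)\in E$, so $(1+ts)Y\in E+tG$.
\end{itemize}
Thus for $s\ne s_0$ the integrand in \eqref{quotient} tends to $(\mathbf 1_{\{s<s_0\}}-\mathbf 1_{\{s\le0\}})W(Y)$, whose integral over $[-c,c]$ is $s_0W(Y)$. By dominated convergence, \eqref{quotient} tends to the absolutely convergent integral
\[
\int_{\partial E}s_0W\,d\sigma=\int_{\partial E}h_G(\nu)\,W\,d\HH^n.\qedhere
\]
\end{proof}

\section{The variational formula for the Orlicz moment}

In this section, $f=e^{-\phi}\in\LC$ and $g=e^{-\psi}$ is as in Theorem \ref{thm-var}. Since $g$ is bounded and not identically zero, $\inf\psi$ is finite. We have $f\oplus t\cdot g=e^{-\phi_t}$, where
\begin{equation}\label{phit}
\phi_t(x)=\inf_{y\in K_g}\{\phi(x-ty)+t\psi(y)\}.
\end{equation}
By the definition of the two measures, \eqref{main} says that
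\begin{equation}\label{goal}
\lim_{t\to0^+}\int_{\R^n}\frac{e^{-\phi_t}-e^{-\phi}}{t}\,\omega\,dx
=\int_{\inter K_f}\psi^*(\nabla\phi)f\omega\,dx+\int_{\partial K_f}h_{K_g}(\nu_{K_f})f\omega\,d\HH^{n-1}.
\end{equation}
When $\omega$ has no singularity, this is Lemma \ref{lem-sets} for epigraphs. The splitting of the boundary in the next proof also appears in \cite{Uli,FR}.

\begin{lemma}\label{lem-cont}
Let $\omega:\R^n\to[0,\infty)$ be continuous, with $\omega(x)e^{-\varepsilon|x|}$ bounded for each $\varepsilon>0$. Then \eqref{goal} holds, with absolutely convergent integrals.
\end{lemma}

\begin{proof}
After translating $f$ and $\omega$ together and multiplying $f$ by a constant, we may assume that $o\in\inter K_f$ and $\phi(o)<0$. Put
\[
E=\epi\phi,\qquad G=\epi\psi,\qquad W(x,z)=\omega(x)e^{-z}.
\]
Then $E\supset\delta\ball\times[-\delta,\infty)$ for some $\delta>0$, while $G\subset K_g\times[\inf\psi,\infty)$. So for any fixed $P\in G$ we have $G\cup\{-P\}\subset cE$ when $c$ is large. On $2E$, \eqref{coercive} gives $z\ge a|x|-2b$, and hence also $z\ge|z|-4b$. Averaging these two inequalities and using $\omega(x)\le Ce^{a|x|/4}$, we find
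\[
W(x,z)\le Ce^{3b}e^{-a|x|/4-|z|/2}\qquad\text{on }2E.
\]
Therefore Lemma \ref{lem-sets} applies.

By \eqref{phit}, the part of $E+tG$ above a point $x$ is a half-line starting at height $\phi_t(x)$, and is empty if $\phi_t(x)=\infty$. Integrating in $z$ gives
\[
\int_{E+tG}W\,dX=\int_{\R^n}e^{-\phi_t}\omega\,dx,\qquad\int_EW\,dX=\int_{\R^n}e^{-\phi}\omega\,dx.
\]
Thus the limit in \eqref{goal} exists and equals $\int_{\partial E}h_G(\nu)W\,d\HH^n$.

The boundary of $E$ has two parts. The first is the graph of $\phi$ over $\inter K_f$, where
\[
\nu=\frac{(\nabla\phi,-1)}{\sqrt{1+|\nabla\phi|^2}},\qquad d\HH^n=\sqrt{1+|\nabla\phi|^2}\,dx.
\]
Since $h_G(y,-1)=\psi^*(y)$, it contributes the first integral on the right of \eqref{goal}. The second is $\{(x,z):x\in\partial K_f,\ z\ge\phi(x)\}$, where $\nu=(\nu_{K_f},0)$ and $d\HH^n=dz\,d\HH^{n-1}(x)$. Since $h_G(v,0)=h_{K_g}(v)$ and $\int_{\phi(x)}^\infty e^{-z}dz=f(x)$, it contributes the second integral.
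\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-var}]
Choose $\delta>0$ such that $2\delta\ball$ misses $\partial K_f$. Let $\xi:\R^n\to[0,1]$ be continuous, equal to $1$ near $o$ and to $0$ outside $\delta\ball$. By \eqref{growth}, Lemma \ref{lem-cont} applies to $(1-\xi)\omega$. As \eqref{goal} is additive in $\omega$, it remains to prove it for $\xi\omega$, which is integrable and vanishes on $\partial K_f$. Let $t\in(0,1)$ be so small that $tK_g\subset\delta\ball$.

If $o\notin K_f$, then $e^{-\phi_t}=e^{-\phi}=0$ on $\delta\ball$, and both sides vanish. Otherwise $2\delta\ball\subset\inter K_f$, and $\phi$ is Lipschitz on this ball. For $x\in\delta\ball$,
\[
\frac{\phi(x)-\phi_t(x)}{t}=\sup_{y\in K_g}\left\{\frac{\phi(x)-\phi(x-ty)}{t}-\psi(y)\right\}.
\]
The quotient inside the braces is uniformly bounded. Where $\phi$ is differentiable, it tends to $\langle\nabla\phi(x),y\rangle$ uniformly in $y\in K_g$. So the left side is uniformly bounded and tends to $\psi^*(\nabla\phi(x))$ almost everywhere. Consequently $(e^{-\phi_t}-e^{-\phi})/t$ is uniformly bounded on $\delta\ball$ and tends to $\psi^*(\nabla\phi)f$ almost everywhere there. Dominated convergence finishes the proof.
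\end{proof}

\begin{remark}
The hypothesis $o\notin\partial K_f$ cannot be omitted, even for $\omega\in\mathscr G$. For $n=1$, $f=\mathbf 1_{[0,1]}$, $g=\mathbf 1_{[-1,0]}$ and $\omega(x)=2+\sin\ln|x|$, the quotient in \eqref{main} is $2+\frac12(\sin\ln t-\cos\ln t)$, which has no limit.
\end{remark}

\section{The dual Orlicz Minkowski problem}

Let $\omega$, $D$ and $\mu$ be as in Theorem \ref{thm-mink}. Since $\Cure(\lambda f,\cdot)=\lambda\Cure(f,\cdot)$ for $\lambda>0$, we may assume that $\mu(\R^n)=1$. For continuous $\mu$-integrable $u:\R^n\to\R$, define
\[
Z(u)=\int_De^{-u^*}\omega\,dx,\qquad J(u)=\int_{\R^n}u\,d\mu-\ln Z(u).
\]
As $u^*\ge-u(o)$, we have $Z(u)<\infty$, so $J(u)\in(-\infty,\infty]$. Adding a constant to $u$ does not change $J(u)$. Also $J(h_D)<\infty$, because $h_D^*=0$ on $D$.

The first lemma uses the double conjugation familiar from Kantorovich duality; see \cite[Chapter 1]{San}.

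\begin{lemma}\label{lem-min}
The functional $J$ attains its minimum.
\end{lemma}

\begin{proof}
Let $R=\max_{x\in D}|x|$. If $J(u)<\infty$, then $u^*$ is finite somewhere in $D$, and we set
\[
\bar u(y)=\sup_{x\in D}\{\langle x,y\rangle-u^*(x)\}.
\]
This function is $R$-Lipschitz, and it satisfies $\bar u\le u$ on $\R^n$ and $\bar u^*\le u^*$ on $D$. Hence $J(\bar u)\le J(u)$. There is thus a minimizing sequence of $R$-Lipschitz functions $u_k$ with $u_k(o)=0$. By the Arzel\`a--Ascoli theorem, we may assume that it converges pointwise to an $R$-Lipschitz function $u$.

Since $|u_k(y)|\le R|y|$, we have $\int u_k\,d\mu\to\int u\,d\mu$. Letting $k\to\infty$ in $u_k^*(x)\ge\langle x,y\rangle-u_k(y)$ shows that $\liminf u_k^*\ge u^*$. As $e^{-u_k^*}\le1$ and $\omega$ is integrable on $D$, Fatou's lemma gives $\limsup Z(u_k)\le Z(u)$. Therefore $J(u)\le\lim J(u_k)$.
\end{proof}

The second lemma is one half of the known formula for the derivative of the Legendre transform \cite{BB13,Rot20}. We prove the half that we need.

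\begin{lemma}\label{lem-leg}
Let $u,\eta:\R^n\to\R$ be continuous, with $|\eta|\le M$. If $u^*$ is finite near $x$ and differentiable at $x$, then
\[
\liminf_{t\to0^+}\frac{u^*(x)-(u+t\eta)^*(x)}{t}\ge\eta(\nabla u^*(x)).
\]
\end{lemma}

\begin{proof}
Note that $u^*-tM\le(u+t\eta)^*\le u^*+tM$. For $0<t<1$, choose $y_t$ with
\begin{equation}\label{almost}
(u+t\eta)^*(x)\le\langle x,y_t\rangle-u(y_t)-t\eta(y_t)+t^2.
\end{equation}
The right side is at most $u^*(x)-t\eta(y_t)+t^2$, so it suffices to show that $y_t\to\nabla u^*(x)$. By \eqref{almost}, $\langle x,y_t\rangle-u(y_t)\ge u^*(x)-(2M+1)t$. Using $y_t$ in the supremum that defines $u^*(x+\sqrt t\,v)$, we obtain, for all $v\in\sphere$,
\[
\langle v,y_t\rangle\le\frac{u^*(x+\sqrt t\,v)-u^*(x)}{\sqrt t}+(2M+1)\sqrt t.
\]
The right side tends to $\langle v,\nabla u^*(x)\rangle$ uniformly in $v$. Hence $y_t\to\nabla u^*(x)$.
\end{proof}

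\begin{proof}[Proof of Theorem \ref{thm-mink}]
Let $u$ minimize $J$. Then $0<Z(u)<\infty$, and
\[
f=Z(u)^{-1}e^{-u^*}\mathbf 1_D
\]
is upper semi-continuous, log-concave, bounded, supported in $D$, and positive on a set of positive measure. So $f\in\LC$. Boundaries of convex sets are null sets, so $\nabla(-\ln f)=\nabla u^*$ almost everywhere on $\{f>0\}$.

Let $\eta$ be bounded and continuous, and let $t>0$. From $J(u+t\eta)\ge J(u)$ and $e^s-1\ge s$ we get
\[
\frac{e^{t\int\eta\,d\mu}-1}{t}\ge\frac{Z(u+t\eta)-Z(u)}{tZ(u)}\ge\int_{\{f>0\}}\frac{u^*-(u+t\eta)^*}{t}\,f\omega\,dx.
\]
The last quotient is at least $-\sup|\eta|$. Letting $t\to0^+$, Fatou's lemma and Lemma \ref{lem-leg} give
\[
\int_{\R^n}\eta\,d\mu\ge\int_{\{f>0\}}\eta(\nabla u^*)f\omega\,dx=\int_{\R^n}\eta\,d\Cure(f,\cdot).
\]
The same holds for $-\eta$, so $\mu=\Cure(f,\cdot)$.

If $\omega$ and $\mu$ are even and $D=-D$, minimize $J$ over even functions only. The proof of Lemma \ref{lem-min} preserves evenness, so it yields an even $u$ and hence an even $f$. The argument above shows that $\mu$ and $\Cure(f,\cdot)$ give the same integral to every even $\eta$. Both measures are even, so they coincide.
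\end{proof}

The two theorems combine into a characterization.

\begin{corollary}
Let $\omega$ be a weight. A nonzero finite Borel measure on $\R^n$ equals $\Cure(f,\cdot)$ for some $f\in\LC$ with $o\notin\partial K_f$ if and only if its first moment is finite.
\end{corollary}

\begin{proof}
For necessity, take $g=\mathbf 1_{\ball}$ in Theorem \ref{thm-var}, so that $\psi^*(y)=|y|$. For sufficiency, apply Theorem \ref{thm-mink} with $o\notin D$.
\end{proof}

\end{document}
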